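\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\F{\mathcal F}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\lct}{lct}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title{The thinnest lattices of convex bodies meeting all affine subspaces of a given codimension}
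\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c_{i,n}$ be the least density of a lattice of translates of a convex body in $\R^n$ that meets every affine subspace of codimension $i$. Finding $c_{1,n}$ is Makai's problem on non-separable lattices. We prove that for all $1\le i\le n/\log(en)$, up to absolute constant factors,
$$
c_{i,n}^{1/n}\asymp \frac1n\left(\sqrt{\log(ei)}+\sqrt{\frac{i}{\log(en/i)}}\right).
$$

For an individual body we show that the least density is controlled from both sides by its $i$-th affine quermassintegral. In this range, up to a factor $C^n$, balls need the highest density, and simplices need the lowest once $i\ge\log n\,(\log\log n)^2$.
\end{abstract}

\section*{Organisation of the paper}

Section 1 states the problem, the earlier results and our theorems. Section 2 divides the proof into steps, and Section 3 contains calculations used in several of them. The lower bounds are proved in Sections 4 and 5, and the upper bounds in Sections 6--9.

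\tableofcontents

\section{Introduction}

Let $K\subset\R^n$ be a convex body and let $\Lambda\subset\R^n$ be a lattice. The arrangement $K+\Lambda$ has density $\Vol(K)/\det\Lambda$. The covering minimum $\mu_i(K,\Lambda)$ of Kannan and Lov\'asz \cite{KL} is the least $t$ for which $tK+\Lambda$ meets every affine subspace of codimension $i$. The letters $c,C$ denote positive absolute constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

\begin{definition}
For $1\le i\le n$ put
$$
d_{n,n-i}(K)=\inf_\Lambda\frac{\mu_i(K,\Lambda)^n\Vol(K)}{\det\Lambda},\qquad
\rho_i(K)=d_{n,n-i}(K)^{1/n},\qquad c_{i,n}=\inf_K d_{n,n-i}(K).
$$
\end{definition}

The case $i=n$ concerns coverings, and $c_{n,n}=1$. The case $i=1$ concerns non-separable lattices. Here Makai \cite{Makai} conjectured that $c_{1,n}=\frac{n+1}{2^nn!}$, a dual form of Minkowski's fundamental theorem. The planar case is in \cite{FTM}, and Aliev \cite{Aliev} obtained $c_{1,3}=\frac1{12}$ by proving the reverse isodiametric inequality in $\R^3$. Both statements have since been extended to all dimensions. Zhang \cite{Zhang} derived the reverse isodiametric inequality from OpenAI's sharp slicing theorem, and Lian and Xue \cite{LX} derived Makai's inequality from the symmetric Mahler inequality \cite{Mahler}. This leaves the intermediate codimensions.

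\begin{problem}[\cite{FT} for balls; \cite{MM}, \cite{GS} in general]
Find $d_{n,n-i}(K)$ and $c_{i,n}$ for $1<i<n$.
\end{problem}

Makai and Martini \cite{MM} gave lower estimates for balls and for general bodies. Gonz\'alez Merino and Schymura solved the problem for unconditional bodies with the lattice fixed to be $\Z^n$, and proved the following.

\begin{proposition}[Gonz\'alez Merino--Schymura, \cite{GS}]
If $K=-K$, then $d_{n,n-i}(K)\ge\frac{i!}{n!}(Cn\log(en))^{-(n-i)}$. The crosspolytope $O_n=\conv\{\pm e_1,\dots,\pm e_n\}$ satisfies $\mu_i(O_n,\Z^n)=i/2$, so that $c_{i,n}\le i^n/n!$.
\end{proposition}

For $i\le n/2$ this lower bound does not improve on the order given by $c_{i,n}\ge c_{1,n}$. So these results leave $c_{i,n}^{1/n}$ anywhere between the orders $1/n$ and $i/n$. Our main theorem finds the true order.

\begin{theorem}\label{main}
Let $1\le i\le n/\log(en)$. For every convex body $K\subset\R^n$ and every lattice $\Lambda$,
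$$
\mu_i(K,\Lambda)\left(\frac{\Vol(K)}{\det\Lambda}\right)^{1/n}\ge\frac cn\left(\sqrt{\log(ei)}+\sqrt{\frac{i}{\log(en/i)}}\right).
$$
For every such $i$ and $n$, the reverse inequality, with $C$ in place of $c$, holds for some centrally symmetric $K$ and some $\Lambda$. If $n\ge3$ and $i\ge\log n\,(\log\log n)^2$, it also holds for the simplex and for the crosspolytope, with suitable lattices.
\end{theorem}

For $i=1$ Makai related the density of an individual body to its volume product. In higher codimension this role passes to Lutwak's affine quermassintegral. Let $P_F$ be the orthogonal projection onto a subspace $F$, and let $dF$ be the invariant probability measure on the Grassmannian $G_{n,i}$.

\begin{definition}
If $B_K$ is a Euclidean ball with the same volume as $K$, put
$$
\Phi_i(K)=\left(\int_{G_{n,i}}\Vol(P_FK)^{-n}\,dF\right)^{-\frac1{ni}},\qquad U_i(K)=\frac{\Phi_i(K)}{\Phi_i(B_K)}.
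$$
\end{definition}

\begin{proposition}\label{known}
The ratio $U_i(K)$ is affinely invariant, and $1\le U_i(K)\le C\sqrt{\log(en/i)}$.
\end{proposition}

The invariance is due to Grinberg \cite{Gr}, and the lower bound to E.~Milman and Yehudayoff \cite{MY}. Paouris and Pathak \cite[Theorem 1.3]{PP} prove that, after a suitable affine map,
$$
\left(\int\Vol(P_FK)\,dF\right)^{1/i}\le C\sqrt{\log(en/i)}\,\Phi_i(B_K).
$$
The upper bound follows from this by Jensen's inequality.

\begin{theorem}\label{each}
Let $1\le i\le n/\log(en)$, let $K\subset\R^n$ be a convex body and let $U=U_i(K)$. Then
$$
\frac cU\cdot\frac{\sqrt i}{n}\le\rho_i(K)\le\frac{C\log(eU)}U\cdot\frac{\sqrt i}n.
$$
\end{theorem}

In particular, the largest order of $\rho_i(K)$ is $\sqrt i/n$, and the ball attains it. The factor $\log(eU)$ cannot be replaced by a constant (see the end of Section~\ref{s-cross}).

For larger $i$ the problem involves Rankin's constant $\gamma_{n,i}$. This is the least number such that every lattice of determinant one in $\R^n$ has a sublattice of rank $i$ and determinant at most $\gamma_{n,i}^{1/2}$.

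\begin{theorem}\label{all}
For every convex body $K\subset\R^n$ and all $1\le i\le n$,
$$
c\,(i/n)^{3/2}\,\gamma_{n,i}^{-1/(2i)}\le\rho_i(K)\le C\,(i/n)^{1/2}\,n^{-(n-i)/(2n)}.
$$
In particular, $d_{n,k}(K)^{1/n}\asymp n^{-k/(2n)}$ for $k\le n/(2\sqrt{\log(en)})$.
\end{theorem}

We do not determine the order in the range left between Theorem~\ref{main} and the last statement. When $i$ is proportional to $n$, the two bounds of Theorem~\ref{all} would match if Thunder's estimate $\gamma_{n,i}^{1/(2i)}\ge c\,n^{(n-i)/(2n)}$ from \cite{Th} were sharp. To our knowledge this is open.

\section{The scheme of the proof}

We write $B^n$ for the unit ball, $\kappa_n$ for its volume, $h_K$ for the support function, $\Lambda^\circ$ for the polar lattice and $G$ for a standard Gaussian vector. Classical inequalities quoted by name can be found in \cite{AGM}. We often use the Rogers--Shephard inequality $\Vol(K-K)\le4^n\Vol(K)$. We also use the Santal\'o and Bourgain--Milman inequalities, which give $(\Vol(K)\Vol(K^\circ))^{1/n}\asymp1/n$ for $K=-K$. Note that
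\begin{equation}\label{phi}
\Phi_d(K-K)\asymp\Phi_d(K)\asymp U_d(K)\sqrt{n/d}\,\Vol(K)^{1/n}.
\end{equation}

A \emph{lattice projection of rank $d$} is a linear map $\pi:\R^n\to\R^d$ with $\pi\Lambda=\Z^d$. Its rows form a basis of a primitive sublattice $L\subset\Lambda^\circ$. If $F$ is the span of $L$, then
\begin{equation}\label{det}
\Vol(\pi K)=\det L\cdot\Vol(P_FK).
\end{equation}
For $Q\subset\R^d$ let $\mu(Q)=\mu_d(Q,\Z^d)$ be the covering radius. For $d=0$ we put $\mu(Q)=0$ and $\Vol(Q)=1$. By \cite[Remark 1]{KL}, and because a covering has density at least one,
\begin{equation}\label{proj}
\mu_i(K,\Lambda)=\sup_{\operatorname{rank}\pi=i}\mu(\pi K),\qquad \mu(\pi K)\ge\Vol(\pi K)^{-1/i}.
\end{equation}
So a lower bound requires one projection that covers badly, while an upper bound requires all projections to cover well. The steps are as follows.

\begin{enumerate}
\item Prove a Minkowski-type theorem for integer matrices of high rank. This gives the lower bound in Theorem~\ref{each} and, by Proposition~\ref{known}, the second term in Theorem~\ref{main}. See Proposition~\ref{lower1}.
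\item Build a binary tree of short vectors of $\Lambda^\circ$. This gives the first term in Theorem~\ref{main}. See Proposition~\ref{lower2}.
\item Prove two covering criteria with absolute constants. See Corollary~\ref{halving} and Proposition~\ref{gauss}.
\item Apply the first criterion to a random lattice. This gives the upper bounds in Theorems~\ref{each} and~\ref{all}. See Section~\ref{s-general}.
\item Show that Theorem~\ref{main} is sharp. See Proposition~\ref{cross} for simplices and crosspolytopes, and Proposition~\ref{small} for the whole range of $i$.
\end{enumerate}

We will need Pisier's regular form of V.~Milman's ellipsoid theorem.

\begin{proposition}[Pisier, \cite{Pi}]\label{pisier}
Every centrally symmetric convex body in $\R^d$ has a linear image $P$ of volume one which, for each $t\ge1$, can be covered by at most $e^{Cd/t}$ translates of $t\sqrt d\,B^d$. In particular, $P\subset Cd^{3/2}B^d$.
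\end{proposition}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{all}]
We may assume that $K-K$ is in the position of Proposition~\ref{pisier} and that $\det\Lambda=1$. Then $\Vol(K)^{1/n}\ge1/4$. Taking $t=n/i$ gives $\Vol(P_FK)^{1/i}\le C(n/i)^{3/2}$ for every $F\in G_{n,i}$. Now apply \eqref{det} and \eqref{proj} to a rank $i$ sublattice of $\Lambda^\circ$ of least determinant.

For the last statement let $k=n-i$. Duality and Minkowski's second theorem give $\gamma_{n,i}=\gamma_{n,k}\le n^k$, and $n^{k/(2i)}\asymp n^{k/(2n)}$ in the stated range.
\end{proof}

\section{Preliminary calculations}

In Sections 3--5 we assume $i\le n/\log(en)$, so that $(en)^i\le e^n$. Put $D=K-K$ and $Q_d=[-\frac12,\frac12]^d$.

\begin{notation}
Let $\Omega_d(\tau)$ be the set of real $d\times n$ matrices $X$ with
$$
XD\subset[-n^2,n^2]^d\quad\text{and}\quad\Vol(XD+Q_d)\le e^\tau .
$$
Its Lebesgue measure is $|\Omega_d(\tau)|$, with the convention $|\Omega_0(\tau)|=1$.
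\end{notation}

\begin{lemma}\label{omega}
\textup{(a)} Deleting any row maps $\Omega_d(\tau)$ into $\Omega_{d-1}(\tau)$.

\textup{(b)} Stacking maps $\Omega_d(\tau)\times\Omega_{d'}(\tau')$ into $\Omega_{d+d'}(\tau+\tau')$.

\textup{(c)} If $X,X'\in\Omega_d(\tau)$, then $\Vol((X'-X)K)\le e^{2\tau}$.
\end{lemma}

\begin{proof}
Every chord of $XD+Q_d$ in a coordinate direction has length at least one, which gives (a). For a stacked matrix the body $XD+Q_{d+d'}$ lies in the product of the two corresponding bodies, which gives (b). A translate of $(X'-X)K$ lies in $X'D-XD$. Hence (c) follows from Ruzsa's triangle inequality $\Vol(A-B)\Vol(Q_d)\le\Vol(A-Q_d)\Vol(Q_d-B)$.
\end{proof}

\begin{lemma}\label{volume}
There is an absolute constant $C_1$ such that, for $1\le d\le n/\log(en)$ and $\tau\ge C_1d$,
$$
\left(\frac{c}{\sqrt n\,\Phi_d(K)}\right)^{nd}\le|\Omega_d(\tau)|\le e^{\tau n}\left(\frac{C}{\sqrt n\,\Phi_d(K)}\right)^{nd}.
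$$
\end{lemma}

\begin{proof}
Write $X=AP_F$, where $F\cong\R^d$ is the row space of $X$. The linear Blaschke--Petkantschin formula \cite[Theorem 7.2.1]{ScW} states that $dX=b_{n,d}|\det A|^{n-d}\,dA\,dF$, where
\begin{equation}\label{bnd}
b_{n,d}=\prod_{j=1}^d\frac{(n-d+j)\kappa_{n-d+j}}{j\kappa_j},\qquad b_{n,d}^{1/(nd)}\asymp n^{-(n-d)/(2n)}.
\end{equation}
The estimate holds for all $d\le n$, since $\log(j\kappa_j)=-\frac j2\log n+O(n)$ for $j\le n$. Let $P$ be any linear image of $P_FD$ of volume one. A linear substitution in $A$ gives
$$
|\Omega_d(\tau)|=b_{n,d}\int\Vol(P_FD)^{-n}I(F)\,dF,\qquad I(F)=\int|\det A|^{n-d}\,dA.
$$
The last integral is taken over all $A$ with $AP\subset[-n^2,n^2]^d$ and $\Vol(AP+Q_d)\le e^\tau$. By \eqref{phi} it is enough to show that $c^{nd}\le I(F)\le e^{\tau n}C^{nd}$.

By John's theorem we may choose $P\supset\frac1{2\sqrt d}B^d$. Then the entries of $A$ are at most $2\sqrt d\,n^2$ in absolute value, and $|\det A|\le e^\tau$. So $I(F)\le e^{\tau n}(4\sqrt d\,n^2)^{d^2}\le e^{\tau n}C^{nd}$.

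For the lower bound choose $P$ as in Proposition~\ref{pisier}. Let $A=c_0(\mathrm{Id}+A')$, where all entries of $A'$ are at most $1/(2n^3)$ in absolute value. If $c_0$ is a small absolute constant, then $AP\subset n^2B^d$ and $AP+Q_d\subset P+\sqrt d\,B^d$. The last body has volume at most $e^{C_1d}$. Hence $I(F)\ge(c_0/2)^{nd}(c_0n^{-3})^{d^2}\ge c^{nd}$.
\end{proof}

\begin{lemma}\label{mono}
For $1\le d\le i$ we have $\Phi_i(K)\le C\Phi_d(K)$.
\end{lemma}

\begin{proof}
Write $i=qd+r$ with $0\le r<d$. Lemma~\ref{omega}(a) and the Loomis--Whitney inequality on $(\R^n)^d$ give $|\Omega_r(C_1d)|\ge|\Omega_d(C_1d)|^{r/d}$. By Lemma~\ref{omega}(b), $|\Omega_i(2C_1i)|\ge|\Omega_d(C_1d)|^{i/d}$. Apply Lemma~\ref{volume} to both sides.
\end{proof}

In the next two sections we use affine invariance to normalise $\Lambda=\Z^n$, $\mu_i(K,\Z^n)=1$ and $0\in K$.

\begin{lemma}\label{normal}
With this normalisation the following hold.

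\textup{(a)} If $X$ is an integer $d\times n$ matrix of rank $d\le i$, then $XK+\Z^d=\R^d$. In particular, $\Vol(XK)\ge1$.

\textup{(b)} A subspace of dimension at most $i$ contains at most $J:=(4n^2+1)^i\le C^n$ integer vectors $y$ with $h_D(y)\le2n^2$.
\end{lemma}

\begin{proof}
We have $X=A\pi$, where $\pi$ is a lattice projection and $A$ is a non-singular integer matrix. Since $\mu_d\le\mu_i$, part (a) follows from \eqref{proj}. For $d=1$ it says that $\Z^n$ is $1$-separated in the norm $h_D$. Comparing volumes inside the subspace gives (b).
\end{proof}

\section{Integer matrices of high rank}

Blichfeldt's principle gives two matrices in $\Omega_i(\tau)$ with an integer difference, but the difference may have small rank. To control the rank we change one row at a time.

\begin{proposition}\label{lower1}
For $i\le n/\log(en)$ we have $\rho_i(K)\ge c\sqrt i/(nU_i(K))$.
\end{proposition}

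\begin{proof}
Put $t=1/(\sqrt n\,\Phi_i(K))$. By \eqref{phi} we need to prove that $t\le C$. Let $\Omega_d=\Omega_d(C_1i)$ and fix an integer $M>e^{4C_1}$. We claim that
\begin{equation}\label{step}
|\Omega_d|\le dJM^n|\Omega_{d-1}|\qquad\text{for } i/2<d\le i.
\end{equation}

Let $E$ be the finite set in which $\Omega_d$ meets a coset of $M\Z^{d\times n}$. By a \emph{line} we mean the set of matrices obtained by fixing all rows but one. As long as some line contains between $1$ and $J$ of the remaining points of $E$, delete those points.

Suppose that some matrix $X$ survives. Change its first row, then its second row, and so on, always staying among the survivors. At each step there are more than $J$ possible increments $y\in M\Z^n$, all with $h_D(y)\le2n^2$. By Lemma~\ref{normal}(b) one of them lies outside the span of the earlier increments. We reach $X'\in\Omega_d$ such that $(X'-X)/M$ is an integer matrix of rank $d$. Lemmas~\ref{normal}(a) and~\ref{omega}(c) now give $M^d\le e^{2C_1i}$, contrary to the choice of $M$.

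So all of $E$ is deleted. Each line is used at most once, so $\#E\le J\sum_j\#p_j(E)$, where $p_j$ deletes the $j$-th row. Moreover, $p_j(E)\subset\Omega_{d-1}$. Averaging over the cosets gives $M^{-nd}|\Omega_d|\le dJM^{-n(d-1)}|\Omega_{d-1}|$, which is \eqref{step}.

Put $l=\lfloor i/2\rfloor$. By \eqref{step} and Lemmas~\ref{volume} and~\ref{mono},
$$
(ct)^{ni}\le|\Omega_i|\le C^{ni}|\Omega_l|\le C^{ni}t^{nl}.
$$
Since $i-l\ge i/2$, we obtain $t\le C$.
\end{proof}

\section{Trees of lattice vectors}

The obstruction in this section is modelled on Hoffman's tree example in discrepancy theory (see \cite[Chapter 4]{Mat}). To keep the tree inside a convex body we use the entropic barrier \cite{BE}.

The \emph{Cram\'er transform} of a bounded random vector $\xi$ is the function
$$
x\mapsto\sup_\theta\big(\langle\theta,x\rangle-\log\E e^{\langle\theta,\xi\rangle}\big).
$$
We recall three facts about the entropy $h(\xi)$ of a random vector in $\R^n$ with log-concave density $g$ (see \cite{BM,CZ}). Here $\xi_1,\xi_2,\dots$ are independent copies of $\xi$, and the last fact is the entropy power inequality:
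\begin{gather*}
-\log g(\E\xi)\le h(\xi)\le n-\log\|g\|_\infty,\\
h(\xi_1+\xi_2)\le h(\xi)+n\log2,\qquad h(\xi_1+\dots+\xi_q)\ge h(\xi)+\tfrac n2\log q.
\end{gather*}

\begin{lemma}\label{barrier}
Let $E\subset\R^n$ be a centrally symmetric convex body, and let $\phi$ be the Cram\'er transform of a uniform random point of $E$. Suppose that $\phi(x)\le n$, and let $q$ be a positive integer. Then there is a centrally symmetric convex set $S$ such that
$$
\Vol(S)\ge q^{-1}(c/\sqrt q)^n\Vol(E),\qquad\phi(x+y)\le\phi(x)+C_2n/q\quad\text{for all }y\in S,
$$
where $C_2$ is an absolute constant.
\end{lemma}

\begin{proof}
The function $\phi$ is non-negative, and it is finite exactly on the interior of $E$. So there is a random vector $\xi$ with mean $x$ whose density on $E$ is proportional to $e^{\langle\theta,\cdot\rangle}$ for some $\theta$. We have $h(\xi)=\log\Vol(E)-\phi(x)$, and the Cram\'er transform of $\xi-x$ is
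$$
\psi(y)=\phi(x+y)-\phi(x)-\langle\theta,y\rangle .
$$
Let $\zeta$ be the sum of $q$ independent copies of $\xi-x$, with density $g$ and entropy $H$. The facts above give
$$
e^H\ge e^{-n}q^{n/2}\Vol(E),\qquad\|g\|_\infty\le e^{n-H},\qquad\int g(z)g(-z)\,dz=(g*g)(0)\ge2^{-n}e^{-H}.
$$
Consider the symmetric convex set $S_0=\{z:\min(g(z),g(-z))\ge2^{-n-2}e^{-H}\}$. Its complement contributes at most $2^{-n-1}e^{-H}$ to the integral. Hence $\Vol(S_0)\ge c^ne^H$.

For $z\in S_0/2$ and any $\eta$, integration over $z+S_0/2\subset S_0$ gives $\E e^{\langle\eta,\zeta\rangle}\ge c^ne^{\langle\eta,z\rangle}$. The Cram\'er transform of $\zeta$ at $z$ equals $q\psi(z/q)$. Therefore $\psi\le Cn/q$ on $S_1=S_0/(2q)$, and $\Vol(S_1)\ge(c/\sqrt q)^n\Vol(E)$.

Since $\phi(x\pm y)\ge0$, we have $|\langle\theta,y\rangle|\le(C+1)n$ on $S_1$. Let $S$ be the part of $S_1$ where $|\langle\theta,y\rangle|\le(C+1)n/q$. It contains at least a fraction $1/q$ of the volume, because the marginals of $S_1$ are even and unimodal.
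\end{proof}

\begin{proposition}\label{lower2}
For $i\le n/\log(en)$ we have $\rho_i(K)\ge c\sqrt{\log(ei)}/n$.
\end{proposition}

\begin{proof}
Let $L=\lfloor\log_2(i+1)\rfloor$ and $E=\frac L3D^\circ$. By the Bourgain--Milman and Rogers--Shephard inequalities, it suffices to show that $\Vol(E)\le(M\sqrt L)^n$ for a large absolute constant $M$. Suppose not, and put $q=\lceil C_2L\rceil$.

Whenever $\phi(x)\le n$, the set $S$ of Lemma~\ref{barrier} then has volume at least $(cM)^n$. By van der Corput's form of Minkowski's theorem it contains at least $2^{-n}\Vol(S)>J$ integer points. Also $S\subset2E$, so $h_D\le L$ on $S$. By Lemma~\ref{normal}(b), $S$ contains an integer vector outside any given subspace of dimension at most $i$.

We now attach points $x_\omega$ to the words $\omega$ of length at most $L$ in the letters $+$ and $-$, starting with $x_\emptyset=0$. For each word of length less than $L$ in turn, choose an integer vector $y_\omega$ in the set $S$ belonging to $x_\omega$, linearly independent of all those chosen earlier. Put $x_{\omega\pm}=x_\omega\pm y_\omega$. We have $\phi(0)=0$, and $\phi$ grows by at most $n/L$ with each letter. So the construction can be completed, and all $x_\omega$ lie in $E$.

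There are $2^L-1\le i$ vectors $y_\omega$. By Lemma~\ref{normal}(a), some $z\in K$ satisfies $\langle y_\omega,z\rangle\in\frac12+\Z$ for all $\omega$. Descend the tree, at each node $\omega$ appending the sign of $\langle y_\omega,z\rangle$. The final word satisfies $\langle x_\omega,z\rangle\ge L/2$. But $z\in D$ and $x_\omega\in E$ give $\langle x_\omega,z\rangle\le L/3$, a contradiction.
\end{proof}

\section{Two covering criteria}

Reis and Rothvoss \cite{RR}, and later Letwin, Reis and Rothvoss \cite{LRR}, bounded the covering radius in terms of volumes of lattice projections. Their bounds carry logarithmic factors that we cannot afford, so we prove the estimates that we need. The scheme of halving the dimension is taken from \cite{RR}.

\begin{proposition}\label{dich}
For every convex body $Q\subset\R^m$ there is a lattice projection $\pi$ of $\Z^m$, of rank between $0$ and $m$, such that $\Vol(\pi Q)\le C_0^m$ and $\mu(Q)\le1+\mu(\pi Q)$. Here $C_0=192e$.
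\end{proposition}

\begin{corollary}\label{halving}
Let $Q\subset\R^i$ be a convex body and let $a$ be a positive non-decreasing function. Suppose that $\Vol(\pi Q)^{-1/d}\le a(d)$ for every lattice projection $\pi$ of every rank $d\ge1$. Then for each integer $k\ge0$ there is a lattice projection $\pi$ of rank at most $2^{-k}i$ with
$$
\mu(Q)\le\mu(\pi Q)+C\sum_{0\le l<k}a(2^{-l}i).
$$
\end{corollary}

\begin{proof}
Let $\pi$ be the projection found for $k$. If its rank is at most $2^{-k-1}i$, keep it. Otherwise apply Proposition~\ref{dich} to $t\pi Q$ with $t=2C_0^2a(2^{-k}i)$. Every projection of this body of rank $d>2^{-k-1}i$ has volume greater than $C_0^{2d}\ge C_0^{\operatorname{rank}\pi}$. So the new projection has rank at most $2^{-k-1}i$, and the loss in the covering radius is at most $t$.
\end{proof}

The second criterion should be compared with \cite[Theorem 1.2]{LRR}. We include a proof, since it comes from the same construction.

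\begin{proposition}\label{gauss}
Let $\Gamma\subset\R^m$ be a lattice such that every non-zero sublattice of $\Gamma^\circ$ has determinant at least one. Then $\inf_{x+\Gamma}f\le\E f(4G)$ for every $x\in\R^m$ and every convex Lipschitz function $f$. In particular, $\mu_m(Q,\Gamma)\le4\E\|G\|_Q$ if $Q=-Q$.
\end{proposition}

Both proofs produce lattice points as exponents of holomorphic functions on the torus $T=(\CC^*)^m$. Obtaining such functions from singular divisors is the standard approach to Fujita's freeness conjecture \cite{AS}, which was recently proved in \cite{Fujita}. The functional minimised below is a finite-dimensional analogue of one in \cite{HL}, and its convexity is an idea of Xu and Zhuang \cite{XZ}. As in Kempf's work on instability, uniqueness of the minimiser forces it to be invariant.

\textbf{Valuations.} We refer to \cite{JM} and \cite[Chapter 9]{Laz} for background. Let $R$ be the ring of Laurent polynomials on $T$, and let $\Newt(s)$ be the Newton polytope of $s\in R$. A \emph{valuation} means a quasi-monomial valuation $v\ge0$ on $R$, possibly trivial. It vanishes on monomials. Its centre is the subvariety with ideal $\{v>0\}$, and its log discrepancy is $A(v)$. Let $\Val_x$ consist of the valuations whose centre contains $x$. For non-zero $s_1,\dots,s_l\in R$ put
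$$
\LC_x(s)=\Big\{t\in[0,\infty)^l:\ \sum t_jv(s_j)\le A(v)\text{ for all }v\in\Val_x\Big\}.
$$
Thus $t\in\LC_x(s)$ means that $\sum t_j\operatorname{div}s_j$ is log canonical at $x$. Strict inequality for all non-trivial $v\in\Val_x$ is equivalent to integrability of $\prod|s_j|^{-2t_j}$ near $x$. The same holds with ideals in place of the $s_j$.

\begin{lemma}\label{minimax}
For $\lambda\in[0,\infty)^l$,
$$
\inf\{A(v):v\in\Val_x,\ v(s_j)\ge\lambda_j\text{ for all }j\}=\sup\{\langle t,\lambda\rangle:t\in\LC_x(s)\}.
$$
The infimum is attained when it is finite.
\end{lemma}

\begin{proof}
Retraction to a log resolution of $\prod s_j$ preserves the values $v(s_j)$, does not increase $A(v)$ and can only enlarge the centre. So the infimum is taken over finitely many cones, on each of which $A$ is linear and proper. Hence it is attained.

The inequality $\ge$ is clear. For the converse we may assume that $\lambda\ne0$ is rational, since both sides are monotone and homogeneous in $\lambda$. Choose $q>0$ such that $q/\lambda_j$ is an integer whenever $\lambda_j>0$. Let $\mathfrak a$ be the sum of the corresponding principal ideals $\mathfrak a_j=(s_j^{q/\lambda_j})$. The left side equals $q\lct_x(\mathfrak a)$. The summation formula for multiplier ideals \cite{Ta,JoM} states that
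$$
\mathcal J(\mathfrak a^b)=\sum_{\sum b_j=b}\mathcal J\Big(\prod_j\mathfrak a_j^{b_j}\Big).
$$
If $b<\lct_x(\mathfrak a)$, then one of the summands is trivial at $x$. For that summand the numbers $t_j=qb_j/\lambda_j$ give a point of $\LC_x(s)$ with $\langle t,\lambda\rangle=qb$.
\end{proof}

\textbf{Filtrations.} For a finite non-empty $S\subset\Z^m$, let $V_S\subset R$ be spanned by the monomials with exponents in $S$. A basis $(s_j)$ of $V_S$ and numbers $\lambda_j\ge0$ define a \emph{filtration}
$$
\F\Big(\sum c_js_j\Big)=\min\{\lambda_j:c_j\ne0\}.
$$
We call such a basis \emph{adapted} to $\F$. Any two filtrations have a common adapted basis. The sum $Z(\F)=\sum e^{-\lambda_j}$ depends only on $\F$.

A valuation $v$ restricts to a filtration on each finite-dimensional $V\subset R$, and the corresponding sum is
$$
Z_v(V)=\int_0^\infty\dim\big(\text{image of $V$ in }R/\{v\ge\lambda\}\big)\,e^{-\lambda}\,d\lambda .
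$$
So $Z_v$ is monotone and subadditive in $V$, and it does not change when $V$ is multiplied by a monomial.

Given a splitting $\Z^m=\Z^d\times\Z^r$, write points of $T$ as $(y,w)$, and let $\pi$ be the projection onto $\Z^d$. A valuation $v$ in the variables $w$ extends to $R$, for each $\eps\ge0$, by
$$
v_\eps\Big(\sum_\beta(y-1)^\beta g_\beta(w)\Big)=\min_\beta\big(\eps|\beta|+v(g_\beta)\big).
$$
We have $A(v_\eps)=A(v)+\eps d$ and $v_0(\sum_a y^af_a(w))=\min_av(f_a)$.

\begin{lemma}\label{structure}
Fix $S$ and $N\ge1$, and let $\Theta(t)$ be either $\log t$ or $t/\#S$. There are a splitting $\Z^m\cong\Z^d\times\Z^r$ and a valuation $v$ on $(\CC^*)^r$ with centre $\{1\}$ such that the following holds. For any basis $(s_j)$ of $V_S$ adapted to $v_0$, put
$$
\lambda_j=v_0(s_j),\qquad Z=\sum e^{-\lambda_j},\qquad p_j=\Theta'(Z)e^{-\lambda_j}.
$$
Then $p/N\in\LC_1(s)$ and $\langle p,\lambda\rangle=NA(v)$.
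\end{lemma}

\begin{proof}
For a filtration $\F$ of $V_S$ define
$$
\alpha_x(\F)=\inf\{A(u):u\in\Val_x,\ u\ge\F\text{ on }V_S\},\qquad H(\F)=N\alpha_1(\F)+\Theta(Z(\F)).
$$
By Lemma~\ref{minimax}, $\alpha_1$ is a sublinear function of $\lambda$ when the basis is fixed. If $\alpha_1(\F)$ is finite, then $\min\lambda_j=0$, because $V_S$ contains a monomial. In that case $\Theta(Z)\ge0$.

\textbf{Existence of a minimiser.} Every filtration has an adapted basis that is orthonormal for a fixed Hermitian form. In Lemma~\ref{minimax} it suffices to use rational $t$ for which $\prod|s_j|^{-2t_j}$ is integrable near $1$. This is an open condition on $s$, by semicontinuity of log canonical thresholds. So $H$ is lower semicontinuous in $(s,\lambda)$. If $M\ge1$ bounds the vanishing orders at $1$ on $V_S\setminus\{0\}$, then $\lct_1(s_j)\ge1/M$, whence $\alpha_1\ge\max\lambda_j/M$. By compactness $H$ has a minimiser $\F$.

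\textbf{Uniqueness.} Take a basis adapted to two minimisers. The function $\Theta(\sum e^{-\lambda_j})$ is strictly convex on every line not parallel to $(1,\dots,1)$. Both minimisers have $\min\lambda_j=0$, so they coincide.

\textbf{Invariance.} The torus acts on $V_S$ by translations. Let $T_0$ be the identity component of the stabiliser of $\F$. Choose the splitting so that $T_0=\{w=1\}$.

Suppose that $u$ attains $\alpha_1(\F)$ and that $x$ lies in the centre of $u$. Then $\alpha_x(\F)\le A(u)=\alpha_1(\F)$. So the translate of $\F$ by $x$ is also a minimiser, and $x$ stabilises $\F$. The centre of $u$ is irreducible and contains $1$, so it lies in $T_0$.

Being $T_0$-invariant, $\F$ has an adapted basis of the form $s_j=y^{a_j}f_j(w)$. For this basis $\LC_1(s)=\LC_1(f)$. Lemma~\ref{minimax} on $(\CC^*)^r$ gives $v\in\Val_1$ with $v(f_j)\ge\F(s_j)$ and $A(v)=\alpha_1(\F)$. Then $v_0$ attains $\alpha_1(\F)$. Its centre therefore lies in $T_0$, which means that $v$ has centre $\{1\}$. Also $H(v_0|_{V_S})\le H(\F)$, so $v_0|_{V_S}=\F$.

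\textbf{First variation.} Let $(s_j)$ be any adapted basis, let $u\in\Val_1$, and put $\xi_j=u(s_j)$. Sublinearity gives $\alpha_1(\lambda+\eps\xi)\le\alpha_1(\lambda)+\eps A(u)$. Letting $\eps\downarrow0$ in $H(\lambda+\eps\xi)\ge H(\lambda)$, we get $\langle p,\xi\rangle\le NA(u)$. Differentiating $H(t\lambda)$ at $t=1$ gives $\langle p,\lambda\rangle=NA(v)$.
\end{proof}

\begin{lemma}\label{fibre}
If the basis in Lemma~\ref{structure} has the form $s_j=y^{a_j}f_j(w)$, then the polytope $P=\frac1N\sum p_j\Newt(f_j)$ satisfies $P+\Z^r=\R^r$.
\end{lemma}

\begin{proof}
Let $r\ge1$ and $\xi\in\R^r$. We will find an integer point in $P+\xi$. Write $\sigma=(\log|w_1|,\dots,\log|w_r|)$, and let $\mathfrak m$ be the ideal of the point $1$. For $0<\eps<1$ put $\eta=\eps A(v)/v(\mathfrak m)$ and
$$
\psi=(1-\eps)\Big(\frac1N\sum_j p_j\log|f_j|+\langle\xi,\sigma\rangle\Big)+\eta\log|w-1|+\frac\eta2\sum_k\log(|w_k|^2+|w_k|^{-2}).
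$$
This function is plurisubharmonic, and its last term is smooth and strictly plurisubharmonic. Up to an additive constant, $\psi$ is bounded above by
$$
h(\sigma)=(1-\eps)h_{P+\xi}(\sigma)+2\eta\|\sigma\|_1 .
$$
Since $p/N\in\LC_1(f)$, the function $e^{-2\psi}$ is locally integrable on a punctured neighbourhood of $1$. It is not integrable at $1$, because $\frac{1-\eps}N\sum p_jv(f_j)+\eta v(\mathfrak m)=A(v)$.

Let $\chi$ be a smooth cutoff function, equal to one near $1$ and supported in that neighbourhood. The domain $(\CC^*)^r$ is pseudoconvex, and its Haar measure differs from Lebesgue measure by a pluriharmonic weight. So H\"ormander's $L^2$ theorem \cite[Chapter VIII]{De} gives $g$ with $\bar\partial g=\bar\partial\chi$ and $\int|g|^2e^{-2\psi}<\infty$ for Haar measure. Near $1$ the function $g$ is holomorphic, and hence $g(1)=0$.

Thus $\chi-g$ is a non-zero holomorphic function in $L^2(e^{-2h})$. Let $w^b$ occur in its Laurent series. Orthogonality of monomials gives $\int e^{2\langle b,\sigma\rangle-2h(\sigma)}d\sigma<\infty$. It follows that $\langle b,\cdot\rangle\le h$, that is,
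$$
b\in(1-\eps)(P+\xi)+[-2\eta,2\eta]^r .
$$
Let $\eps\to0$ and use the compactness of $P$.
\end{proof}

\begin{lemma}\label{tangent}
Suppose that $\sum p_j=1$ in Lemma~\ref{structure}. Let $W$ be spanned by the monomials $w^b$ with $(0,b)\in S-S$. Then $Z\le(2eN)^dZ_v(W)$.
\end{lemma}

\begin{proof}
Write $\mathrm{gr}^\lambda$ for the elements of value at least $\lambda$ modulo those of larger value. For $a\in\pi S$ choose $b(a)$ with $(a,b(a))\in S$. Then $V_S\subset\bigoplus_a y^aw^{b(a)}W$. The centre of $v$ is $\{1\}$, so $v(w^b-1)>0$ for all $b$. Therefore
$$
\mathrm{gr}^\lambda V_S\subset\CC[y^{\pm1}]\otimes\mathrm{gr}^\lambda W .
$$
In each $\mathrm{gr}^\lambda V_S$ choose a basis adapted to the order of vanishing at $y=1$. Lift these bases to a basis $(s_j)$ of $V_S$ adapted to $v_0$, and call the orders $k_j$. A pair $(\lambda,k)$ occurs among the $(\lambda_j,k_j)$ at most $\dim\mathrm{gr}^\lambda W\cdot\#\{\beta\in\Z_{\ge0}^d:|\beta|=k\}$ times. Hence
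$$
\sum_je^{-\lambda_j-k_j/N}\le(1-e^{-1/N})^{-d}Z_v(W)\le(2N)^dZ_v(W).
$$

On the other hand, all Taylor coefficients $g_\beta$ of $s_j$ satisfy $v(g_\beta)\ge\lambda_j$, with strict inequality for $|\beta|<k_j$. So $v_\eps(s_j)\ge\lambda_j+\eps k_j$ for small $\eps>0$. Lemma~\ref{structure} gives
$$
\sum p_j(\lambda_j+\eps k_j)\le N(A(v)+\eps d),\qquad\text{that is,}\qquad\sum p_jk_j\le Nd .
$$
By Jensen's inequality, $\sum_je^{-\lambda_j-k_j/N}=Z\sum_jp_je^{-k_j/N}\ge Ze^{-d}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dich}]
Apply Lemma~\ref{structure} with $S=NQ\cap\Z^m$ and $\Theta=\log$, for a large integer $N$. Then $\sum p_j=1$. By convexity, $Q$ contains $\{\bar a\}\times P$, where $\bar a=\frac1N\sum p_ja_j$ and $P$ is the polytope of Lemma~\ref{fibre}. Given $x\in\R^m$, choose $q\in\mu(\pi Q)Q$ with $\pi(x+q)+\bar a\in\Z^d$. Then choose $b\in P$ with $x+q+(\bar a,b)\in\Z^m$. This proves that $\mu(Q)\le1+\mu(\pi Q)$.

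After a translation made at the outset, we may assume that $Q'=Q\cap(-Q)$ has volume at least $2^{-m}\Vol(Q)$. Take a maximal packing by translates of $Q'/4$ with centres in $2Q-Q$. It lies in $3(Q-Q)$, so it has at most $96^m$ members, and the corresponding translates of $Q'/2$ cover $2Q-Q$. For large $N$ it follows that $S+S-S$ is covered by $96^m$ integer translates of $S$. The space $V_{S+S-S}$ contains $\bigoplus_{a\in\pi S}y^aw^{b(a)}W$. Hence
$$
\#(\pi S)\,Z_v(W)\le Z_{v_0}(V_{S+S-S})\le96^mZ\le96^m(2eN)^dZ_v(W),
$$
and so $\#(\pi S)\le C_0^mN^d$.

It remains to deal with the dependence of $\pi$ on $N$. Some fibre of $\pi$ contains at least $\delta N^r$ points of $S$, where $\delta>0$ does not depend on $N$. So the rank $r$ lattice $\ker\pi\cap\Z^m$ has at least $\delta N^r$ points in $N(Q-Q)$. If $1\le\ell_1\le\dots\le\ell_r$ are its Euclidean successive minima, the number of such points is $O_Q(\prod(1+N/\ell_j))$. Thus $\ell_r$ stays bounded, and only finitely many kernels occur. Along a subsequence we may take $\pi$ to be fixed, and then $\#(\pi S)/N^d\to\Vol(\pi Q)$.
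\end{proof}

\begin{proof}[Proof of Proposition~\ref{gauss}]
We use induction on $m$, the case $m=0$ being trivial. We may assume that $f$ is $1$-Lipschitz. Let $B$ be the centred ball of volume $6^m\det\Gamma\le6^m$, and let $Y$ be uniform in $B$. The radius of $B$ is at most $3\sqrt m\le4\E|G|$. So Jensen's inequality in polar coordinates gives $\E g(Y)\le\E g(4G)$ for convex $g$.

Identify $\Gamma$ with $\Z^m$, and apply Lemma~\ref{structure} with $S=NB\cap\Gamma$ and $\Theta(t)=t/\#S$. Then $p_j\le1/\#S$. If $r=0$, then all $\lambda_j$ vanish and Lemma~\ref{tangent} gives $\#S\le(2eN)^m$, which is false for large $N$. So $F=\ker\pi$ is non-zero.

Let $g$ be a convex $1$-Lipschitz function on $F$. Order the points $u\in S$ by increasing value of $g(P_Fu/N)$. For each fibre of $\pi$ in $S$, choose a basis of the corresponding space that is adapted both to $v_0$ and to the flag given by this order. We obtain a basis $(s_u)_{u\in S}$ of the form required in Lemma~\ref{fibre}, in which $u$ is the last exponent of $s_u$. The polytope
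$$
P'=\frac1{N\,\#S}\sum_{u\in S}P_F\Newt(s_u)
$$
contains a translate of the polytope $P$ of that lemma. So it meets every coset of $\Gamma\cap F$ in $F$. On $P'$ convexity gives
$$
g\le\frac1{\#S}\sum_{u\in S}g(P_Fu/N)\le\E g(P_FY)+\delta_N\le\E g(4P_FG)+\delta_N,
$$
where $\delta_N\to0$ independently of $F$ and $g$.

The lattice $P_{F^\perp}\Gamma$ has polar lattice $\Gamma^\circ\cap F^\perp$, so it satisfies the hypothesis. Apply the induction hypothesis to $f_1(z)=\E f(z+4P_FG)$ on $F^\perp$. We find $z\in P_{F^\perp}(x+\Gamma)$ with $f_1(z)\le\E f(4G)+1/N$. Taking $g=f(z+\cdot)$ gives a point of $x+\Gamma$ at which $f\le f_1(z)+\delta_N$. Let $N\to\infty$.
\end{proof}

\section{The case of a general body}\label{s-general}

The next lemma adapts to convex bodies the counting argument of Thunder \cite{Th} and of Shapira and Weiss \cite{ShW}.

\begin{lemma}\label{random}
For any two convex bodies $K_1,K_2\subset\R^n$ there is a lattice $\Lambda$ of determinant one such that every lattice projection $\pi$, of any rank $d\ge1$, satisfies
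$$
\Vol(\pi K_j)^{1/d}\ge c\,n^{(n-d)/(2n)}\Phi_d(K_j),\qquad j=1,2.
$$
\end{lemma}

\begin{proof}
There is nothing to prove for $d=n$. Let $\Lambda^\circ$ be a Haar-random lattice of determinant one. By \cite{Th,ShW}, for $d<n$ the expected number of its primitive sublattices of rank $d$ and determinant at most $t$ is
$$
\frac{b_{n,d}}n\cdot\frac{\zeta(2)\cdots\zeta(d)}{\zeta(n-d+1)\cdots\zeta(n)}\,t^n\le\frac{3b_{n,d}}n\,t^n,
$$
with $b_{n,d}$ as in \eqref{bnd}. By rotation invariance, the expected counting measure of the pairs (determinant, span) is a product measure whose second factor is $dF$.

So by \eqref{det}, the expected number of these sublattices with $\Vol(\pi K_j)\le s^d$ is at most $\frac3nb_{n,d}(s/\Phi_d(K_j))^{nd}$. This equals $\frac1{2n}$ for $s=(6b_{n,d})^{-1/(nd)}\Phi_d(K_j)$. The sum over $j=1,2$ and $d<n$ is less than one, and \eqref{bnd} finishes the proof.
\end{proof}

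\begin{proof}[Proof of the upper bounds in Theorems~\ref{each} and~\ref{all}]
Let $\Vol(K)=1$ and take $\Lambda$ from Lemma~\ref{random}. Since $U_d(K)\ge1$, every lattice projection of rank $d\le i$ satisfies
$$
\Vol(\pi K)^{-1/d}\le C\sqrt d\;n^{-1+i/(2n)}.
$$
Apply Corollary~\ref{halving} with $2^k>i$ to each rank $i$ projection of $K$. The resulting series is geometric, so $\mu_i(K,\Lambda)\le C\sqrt i\,n^{-1+i/(2n)}$. This proves Theorem~\ref{all}.

If $i\le n/\log(en)$, then $n^{i/n}\le e$, and Lemma~\ref{mono} improves the estimate to
$$
\Vol(\pi K)^{-1/d}\le\frac Cn\min\big(\sqrt d,\sqrt i/U\big).
$$
Therefore
$$
\mu_i(K,\Lambda)\le\frac{C\sqrt i}n\sum_{l\ge0}\min\big(2^{-l/2},1/U\big)\le\frac{C\log(eU)}U\cdot\frac{\sqrt i}n .
$$
\end{proof}

\section{The case of the crosspolytope}\label{s-cross}

Let $d\le n/\log(en)$ and put $p=\min(d,\log(en/d))\ge1$.

\begin{lemma}\label{slab}
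Let $E\subset\R^d$ be a centrally symmetric convex body and let $s\ge6n$. Then
$$
\int_{\R^d}\Vol\big(\{\xi\in E:|\langle\xi,x\rangle|\le1\}\big)^s\,dx\le\Vol(E)^{s-1}\big(C/\sqrt{pd}\big)^d .
$$
\end{lemma}

\begin{proof}
By scaling we may assume that $\Vol(E)=1$. Let $\xi$ be uniform in $E$, and put $\|x\|=(\E|\langle\xi,x\rangle|^p)^{1/p}$. By the Lutwak--Zhang inequality \cite{LZ}, the volume of the unit ball of this norm is largest when $E$ is a Euclidean ball. In that case $\|x\|\ge c\sqrt p\,|x|$, because $p\le d$. So this volume is always at most $(C/\sqrt{pd})^d$.

Suppose that $u=2/\|x\|\le1$, and write $\PP(|\langle\xi,x\rangle|>1)=e^{-a}$. By log-concavity, $\PP(|\langle\xi,x\rangle|>t)\le e^{-at}$ for $t\ge1$. This gives $\|x\|\le1+p/a$, and so $a\le pu$. On $(0,1]$ we have
$$
u\frac{d}{du}\log(1-e^{-pu})=\frac{pu}{e^{pu}-1}\ge e^{-p}\ge\frac d{en}.
$$
Hence the integrand is at most $(1-e^{-pu})^s\le u^{sd/(en)}\le u^{2d}$. Finally, the integral of $\min(1,(2/\|x\|)^{2d})$ is $2^{d+1}$ times the volume of the unit ball of $\|\cdot\|$.
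\end{proof}

\begin{lemma}\label{crossphi}
We have $\sqrt n\,\Phi_d(O_n)\ge c\sqrt{p/d}$. Equivalently, $U_d(O_n)\ge c\sqrt p$.
\end{lemma}

\begin{proof}
For a $d\times n$ matrix $X$ with columns $x_1,\dots,x_n$, let $E_j$ be the polar of $\conv(Q_d,\pm x_1,\dots,\pm x_j)$. Then $\Vol(E_0)\le(C/d)^d$. Integrating successively in $x_n,\dots,x_1$ with the help of Lemma~\ref{slab} gives
$$
\int\Vol(E_n)^{7n}\,dX\le(C/d)^{6nd}\big(C/\sqrt{pd}\big)^{nd}.
$$
Take $K=O_n/2$, so that $D=O_n$. We have $E_n^\circ\subset XD+Q_d$. So the Bourgain--Milman inequality gives $\Vol(E_n)\ge(c/d)^d$ for $X\in\Omega_d(C_1d)$. Hence $|\Omega_d(C_1d)|\le(C\sqrt{d/p})^{nd}$, and Lemma~\ref{volume} applies.
\end{proof}

\begin{proposition}\label{cross}
Let $i\le n/\log(en)$, and let $K$ be a crosspolytope or a simplex. Then
$$
\rho_i(K)\le\frac Cn\left(\log(ei)+\sqrt{\frac i{\log(en/i)}}\right).
$$
\end{proposition}

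\begin{proof}
For the lattice that Lemma~\ref{random} gives for $O_n$, every lattice projection of rank $d\le i$ satisfies
\begin{equation}\label{profile}
\Vol(\pi O_n)^{-1/d}\le C\sqrt{d/p}\le C\left(1+\sqrt{\frac d{\log(en/i)}}\right).
\end{equation}
Use Corollary~\ref{halving} with $k=\lfloor\log_2i\rfloor+1$, and recall that $\Vol(O_n)^{1/n}\asymp1/n$. The simplex $\Delta=\conv\{0,e_1,\dots,e_n\}$ satisfies $\Delta-\Delta\supset O_n$. So $\Phi_d(\Delta)\ge c\Phi_d(O_n)$, and the same proof works.
\end{proof}

For $i\ge\log n\,(\log\log n)^2$ the first term is at most a constant times the second. This proves the last statement of Theorem~\ref{main}.

For $i\le\frac12\log n$, Lemma~\ref{crossphi} gives $U_i(O_n)\ge c\sqrt i$, while Proposition~\ref{lower2} gives $\rho_i(O_n)\ge c\sqrt{\log(ei)}/n$. So an unbounded factor is necessary in the upper bound of Theorem~\ref{each}.

\section{The case of small codimension}

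To replace $\log(ei)$ by its square root, we add random vertices to the crosspolytope, as in Gluskin's polytopes. They take care of the projections of lowest rank.

\begin{lemma}\label{polytope}
Let $j\ge1$ be an integer with $(16j)^j\le n$. There are vectors $g_1,\dots,g_N\in\R^n$, with $N\le Cnj^2$ and $|g_k|\le C\sqrt n$, such that the body $P=\conv\{\pm g_k\}+B^n$ satisfies
$$
\PP(P_FG\in P_FP)\ge\tfrac12
$$
for every subspace $F$ of dimension at most $j$.
\end{lemma}

\begin{proof}
It is enough to treat $\dim F=j$. Divide the cube $[-4\sqrt j,4\sqrt j]^j$ into $(16j)^j$ small cubes of diameter $1/2$. A \emph{test set} is a set of Gaussian measure at most $9/16$ that is the union of the complement of the large cube and some of the small cubes. There are at most $2^n$ test sets. Let $\mathcal N$ be a $\frac1{40}$-net, in the Hilbert--Schmidt norm, of the set of $j\times n$ matrices with orthonormal rows. We may take $\#\mathcal N\le(81\sqrt j)^{nj}$.

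Let $g_1,\dots,g_N$ be independent standard Gaussian vectors, where $N=C_3nj^2$ and $C_3$ is a large integer. With positive probability the following three statements hold.
\begin{enumerate}
\item $|g_k|\le C\sqrt n$ for all $k$.
\item $\sum_k\langle g_k,x\rangle^2\le9N|x|^2$ for all $x$.
\item For each $X_0\in\mathcal N$, each test set contains fewer than $0.9N$ of the points $X_0g_k$.
\end{enumerate}
The first two are standard Gaussian estimates. By Hoeffding's inequality the third fails with probability at most $2^n(81\sqrt j)^{nj}e^{-N/5}$.

Suppose that $X$ has orthonormal rows and that $XP$ has Gaussian measure less than $1/2$. The complement of the large cube has measure at most $1/16$. So this complement, together with the small cubes contained in $XP$, is a test set. Choose $X_0\in\mathcal N$ within distance $1/40$ of $X$. By the second statement, $|Xg_k-X_0g_k|\le1/4$ for at least $0.91N$ indices $k$. For each of them $X_0g_k$ lies in the test set, since $Xg_k+B^j\subset XP$. This contradicts the third statement.
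\end{proof}

\begin{proposition}\label{small}
Let $i\le n/\log(en)$, $t=\sqrt{\log(ei)}$ and $s=\sqrt{i/\log(en/i)}$. There is a centrally symmetric convex body $K\subset\R^n$ with $\rho_i(K)\le C(t+s)/n$.
\end{proposition}

\begin{proof}
By Proposition~\ref{cross} we may assume that $n\ge16$. Let $j\le i$ be the largest integer with $(16j)^j\le n$. With the vectors of Lemma~\ref{polytope} put
$$
K=\conv\big(t\sqrt n\,O_n,\pm g_1,\dots,\pm g_N\big).
$$
Then $B^n\subset K$, and so $P\subset2K$.

\textbf{The volume.} By \v Sid\'ak's inequality, for a suitable constant $C$,
$$
\PP(G\in Ct\sqrt n\,K^\circ)\ge2^{-n}(1-e^{-2t^2})^N\ge c^n,
$$
because $e^{-2t^2}=(ei)^{-2}$ and $N\le Cni^2$. Hence $\Vol(K^\circ)^{1/n}\ge c/(t\sqrt n)$. Santal\'o's inequality gives $\Vol(K)^{1/n}\le Ct/\sqrt n$.

\textbf{Projections of rank at most $j$.} Take $\Lambda$ from Lemma~\ref{random} for the pair $O_n$, $B^n$. The estimate for $B^n$ says that every sublattice of $\Lambda^\circ$ of rank $d\le i$ has determinant at least $(c\sqrt n)^d$. Let $\pi'$ be a lattice projection of rank at most $j$, with row space $F$. Proposition~\ref{gauss} applies to the lattice $c\sqrt n\,P_F\Lambda$. Lemma~\ref{polytope} and Borell's lemma give $\E\|P_FG\|_{P_FK}\le C$. Therefore $\mu(\pi'K)\le C/\sqrt n$.

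\textbf{Projections of rank $i$.} Put $k=\lceil\log_2(i/j)\rceil$. Apply Corollary~\ref{halving} to any rank $i$ projection of $K$, using \eqref{profile} and $K\supset t\sqrt n\,O_n$. The projection that remains has rank at most $j$, so
$$
\mu_i(K,\Lambda)\le\frac C{\sqrt n}+\frac{C(k+s)}{t\sqrt n}.
$$
If $j=i$, then $k=0$. Otherwise $(16(j+1))^{j+1}>n$, which gives $\log(en)\le Cjt^2$. Then $i/j\le Ct^2s^2$, and so $k\le C(t+s)$. In both cases $\mu_i(K,\Lambda)\Vol(K)^{1/n}\le C(t+s)/n$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
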